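\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,theorem}
\usepackage[margin=2.6cm]{geometry}

\theorembodyfont{\itshape}
\theoremheaderfont{\scshape}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Hypotheses}{Hypotheses}[section]
\newenvironment{Proof}[1][Proof]{\noindent{\scshape #1\ \ }}{\hfill$\square$\medskip}

\newcommand{\eptl}{\mathcal EPTL_N}
\newcommand{\V}{\tilde V_N^d}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Spec}{\mathrm{Spec}}

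\begin{document}

\title{\bf Jordan cells of all ranks within the sectors\\ of periodic loop models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transfer matrix $T_N$ of a periodic loop model acts on sectors $\V$ of link states with $d$ defects. The action depends on the loop weight $\beta=-q-q^{-1}$ and on a twist $v$. For all $N$ and $d$, all $q$ and $v$ on the unit circle and a generic anisotropy, we determine the number of its Jordan cells of each rank. Non-trivial cells require that $q^2$ have finite order $P\ge2$ and that $q^dv^{2N}$ be a power of $q^2$. They are then counted by the Verlinde numbers of $sl_2$, and the largest has rank $1+\lfloor (N-d)/2P\rfloor$, up to an explicit correction for small $d$. The loop Hamiltonian has the same cells when $\beta=0$, and the same largest rank for every $P$ once $N$ is large enough. Morin-Duchesne and Saint-Aubin had constructed one cell of rank $2$ for $d=N-2P$.

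\medskip

\noindent Keywords: periodic Temperley-Lieb algebra, loop models, Jordan structure, standard modules, Bethe ansatz at roots of unity, Drinfeld polynomial, Verlinde formula.
\end{abstract}

\tableofcontents

%
\section{Introduction}
%

In a logarithmic conformal field theory the generator of dilations cannot be diagonalized \cite{Gurarie}. The lattice counterpart of this property is a transfer matrix with Jordan cells, and dense loop models \cite{PRZ} provide the standard examples. Their state spaces are assembled from sectors with a fixed number $d$ of defects. On a strip, the Hamiltonian is diagonalizable within each sector for every real loop weight \cite{MRRS}. On a cylinder \cite{PRV,MPR}, a single sector may already carry Jordan cells.

These cells were studied by Morin-Duchesne and Saint-Aubin \cite{MDSA}. When $q^2$ has order $P$, they constructed one cell of rank $2$ in the sector $d=N-2P$, for suitable twists. Their computer explorations revealed much more: other sectors, non-zero eigenvalues, and ranks $3$ and $4$ from $N=8$ and $N=12$ on. The explorations also suggested that cells never occur unless $q$ is a root of unity and the twist is tuned to it. These observations were left as open questions.

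Neighbouring problems have progressed since. Cells of growing rank were found in the periodic $sl(2|1)$ chain, whose modules glue many sectors together \cite{GRSV}. Pinet and Saint-Aubin \cite{PSA} obtained the structure of the XXZ chain over the affine Temperley-Lieb algebra, to be compared with that of the sectors given by Graham and Lehrer \cite{GL}. Hu, Gerken and Posske \cite{HGP} deduced lower bounds on the degeneracy of one XXZ level. But the structure of a module does not determine the Jordan form of a given element, and we know of no improvement of the theorem of \cite{MDSA} within a sector.

We solve this problem for the transfer matrix, for all $q$ and $v$ on the unit circle. Proposition \ref{prop:diag} proves that the two conditions just mentioned are necessary, and theorem \ref{thm:T} gives the number of cells of every rank in every sector. The Hamiltonian is a single, possibly non-generic, member of the commuting family. Theorem \ref{thm:H} gives all its cells for $P=2$, and its largest cell in every sector for any $P$ and $N$ large. It also contains the theorem of \cite{MDSA} as the first of a sequence of statements valid for all $N$. The complete Jordan form of the Hamiltonian for $P\ge 3$ is not obtained.

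No Jordan partner is constructed in the proof. We show instead that the dual of a sector is the regular representation of the algebra generated by the transfer matrices, and we recover this algebra from the way its eigenvalues split when the twist is varied. Several ideas are borrowed. The combination of a regular representation with hermiticity is that of Mukhin, Tarasov and Varchenko for the XXX chain \cite{MTV}; see \cite{RTV} for the XXZ setting. The second solution of Baxter's equation comes from \cite{PS}. The degeneracies at roots of unity were traced to a loop algebra in \cite{DFM}, and the polynomial called $D$ below is essentially the Drinfeld polynomial of Fabricius and McCoy \cite{FM}. Miao, Lamers and Pasquier \cite{MLP} described the degenerate states as the ways of sharing its zeros between the two solutions of Baxter's equation. Rigorous counts assume that these zeros are distinct \cite{Deguchi}, and completeness is not claimed in \cite{MLP}. Both facts are needed here and are proved.

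Section \ref{sec:def} fixes the notation and section \ref{sec:results} states the results. Section \ref{sec:cyclic} establishes the regular representation. Section \ref{sec:bethe} analyses the spectrum near the special twists, and section \ref{sec:jordan} deduces the Jordan forms. Two computations for the Hamiltonian are deferred to the appendices.

%
\section{The periodic Temperley-Lieb algebra and the transfer matrices}\label{sec:def}
%

The conventions are those of \cite{MDSA}. Throughout, $N\ge2$, $0\le d\le N$, $d\equiv N \bmod 2$, and
\begin{equation}\label{eq:param}
n=(N-d)/2,\qquad t=q^2,\qquad \kappa=q^dv^{2N}.
\end{equation}

\subsection{The link and spin representations}\label{sec:reps}

The algebra $\eptl(\beta,\alpha)$ is spanned by planar diagrams on a cylinder with $N$ sites on each boundary. Contractible and non-contractible loops have weights $\beta=-q-q^{-1}$ and $\alpha=v^N+v^{-N}$. It is generated by the translations $\Omega^{\pm1}$ and the Temperley-Lieb generators $e_i$, $i\in\mathbb Z/N\mathbb Z$, with $\Omega e_i\Omega^{-1}=e_{i-1}$.

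The sector $\V$ has as basis the $\binom Nn$ link states on the cylinder with $n$ arches and $d$ defects. In the representation $\omega_d=\omega_{d,v}$, diagrams act by gluing. The result is zero if two defects are joined, and each step of a defect to the left or to the right contributes $v$ or $v^{-1}$.

Let $\mathcal S_n\subset(\C^2)^{\otimes N}$ be the subspace with $n$ down spins. In the representation $\tau$ on $\mathcal S_n$, the element $\Omega$ acts as $v^d$ times the left shift. The generator $e_i$ annihilates equal spins at sites $i,i+1$, and acts on the states $+-$ and $-+$ by
$\bar e=\left(\begin{smallmatrix}-q&v^2\\ v^{-2}&-q^{-1}\end{smallmatrix}\right)$.
The two representations are related by a map that goes back to Martin and Saleur \cite{MS}.

\begin{Proposition}[\cite{Hom}]\label{prop:inter}
There is an intertwiner $\tilde i_N^d:\V\to\mathcal S_n$ from $\omega_d$ to $\tau$ that sends every link state to a non-zero vector. It is invertible if and only if $\kappa t^l\ne1$ for $1\le l\le n$.
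\end{Proposition}

By continuity in $v$, an element has the same characteristic polynomial in $\omega_d$ and in $\tau$. Moreover, a diagram with at most $d$ through-lines maps $\V$ into the line spanned by one link state, so it annihilates the submodule $\ker\tilde i_N^d$. By the classification of Graham and Lehrer \cite{GL}, a simple module annihilated by all such diagrams is a quotient of a sector with more defects. Hence
\begin{equation}\label{eq:GL}
\text{every composition factor of $\ker\tilde i_N^d$ is a quotient of some $\omega_{d',v'}$ with $d'>d$, $v'\in\C^\times$.}
\end{equation}

\subsection{The loop and six-vertex transfer matrices}\label{sec:transfer}

Let $q=-e^{i\lambda}$ and let $\nu$ be the anisotropy. Expanding the row of $N$ tiles that defines the loop transfer matrix \cite{PRV,MDSA} gives $T_N(\lambda,\nu)=\sin^N(\lambda-\nu)\,T(u)$, where $u=\sin\nu/\sin(\lambda-\nu)$ and
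\begin{equation}\label{eq:T}
T(u)=\Omega\sum_{l=0}^{N-1}u^lh_l+u^N\Omega^{-1},\qquad h_l=\sum_{I\subset \mathbb Z/N\mathbb Z,\ |I|=l}\ \prod_{i\in I}e_i .
\end{equation}
In each product, $e_i$ stands to the left of $e_{i+1}$ if both occur. The $T(u)$ commute with one another. We denote by $\cA$ the commutative algebra that they generate. It contains $\Omega^{\pm1}$, every $h_l$, and in particular the Hamiltonian $\cH=\sum_ie_i=T(0)^{-1}T'(0)$.

For $q^2\neq1$ and $\xi_1,\dots,\xi_N\in\C^\times$, set $\mathsf a_i=x/q-q\xi_i$, $\mathsf b_i=x-\xi_i$ and
$$
\begin{pmatrix}\mathsf A(x)&\mathsf B(x)\\ \mathsf C(x)&\mathsf D(x)\end{pmatrix}=\mathsf L_1\cdots \mathsf L_N,\qquad
\mathsf L_i=\begin{pmatrix}\mathrm{diag}(\mathsf a_i,\mathsf b_i)&(q^{-1}-q)\,x\,\sigma^-\\ (q^{-1}-q)\,\xi_i\,\sigma^+&\mathrm{diag}(\mathsf b_i,\mathsf a_i)\end{pmatrix},
$$
where the entries of $\mathsf L_i$ act on the spin $i$. The six-vertex transfer matrix on $\mathcal S_n$, for any $0\le n\le N$, is
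$$\mathsf T(x)=\kappa q^{n-N}\mathsf A(x)+q^{-n}\mathsf D(x).$$
Read as an operator from its upper and right edges to its left and lower ones, a tile is the vertex $id+u\bar e$, and $\tau(T(u))$ is $v^d$ times a periodic row of these vertices. A diagonal change of basis, independent of $u$, gathers the powers of $v$ on one horizontal edge. For $\xi_1=\dots=\xi_N=1$ it gives
\begin{equation}\label{eq:sixv}
\tau(T(u))\simeq\frac{v^N\mathsf A(x)+v^{-N}\mathsf D(x)}{(x/q-q)^{N}}=\frac{q^nv^{-N}}{(x/q-q)^{N}}\,\mathsf T(x),\qquad u=\frac{x-1}{x/q-q},\qquad x=e^{2i\nu}.
\end{equation}

If $|q|=|v|=|u|=1$, then $u^{-N/2}\tau(T(u))$ is hermitian, on all of $(\C^2)^{\otimes N}$. Indeed, the diagonal weights become $u^{\mp1/2}$, and the off-diagonal ones enter only through their product $u+u^{-1}+\beta$, which is real. Taking adjoints thus exchanges the two terms of the trace. In particular, $\tau(\cA)$ is diagonalizable when $|q|=|v|=1$.

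%
\section{Jordan blocks within sectors}\label{sec:results}
%

{\it From now on, except in section \ref{sec:cyclic}, $q$ and $v$ lie on the unit circle. The rank of a Jordan cell is its size.}

\medskip

The following conditions are equivalent to the first two hypotheses of \cite{MDSA}, with the upper bound on $P$ removed. The integer $k$ agrees with the one used there when $P$ divides $n$.

\begin{Hypotheses}\label{hyp}
\begin{itemize}
\item[(i)] $t=q^2$ has finite order $P\ge2$;
\item[(ii)] $\kappa=t^k$ for an integer $0\le k<P$.
\end{itemize}
\end{Hypotheses}

\begin{Proposition}\label{prop:diag}
If hypotheses \ref{hyp} fail, then $\omega_d(\cH)$, $\omega_d(T_N(\lambda,\nu))$ and all other elements of $\omega_d(\cA)$ are diagonalizable.
\end{Proposition}
\begin{Proof}
This is clear if $\tilde i_N^d$ is invertible, which is the case when $\kappa$ is not a power of $t$. Since $\omega_d$ depends on $q$ through $\beta$ only, the intertwiner for $q^{-1}$ may be used as well. If both are singular, then $q^{d+2l}v^{2N}=1=q^{-d-2l'}v^{2N}$ with $l,l'\geq1$, so $t^{d+l+l'}=1$ and $t$ has finite order. Only the case $t=\kappa=1$ remains. Then $\tau(T(qu))$ is, up to a factor and a change of basis, the transfer matrix of the periodic XXX chain. Its joint eigenspaces are irreducible $gl_2$-modules \cite{MTV}. The joint spectrum is thus simple on $\mathcal S_n$, and therefore on $\V$.
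\end{Proof}

Assume now hypotheses \ref{hyp}. The result to be improved reads as follows.

\begin{Theorem}[\cite{MDSA}]\label{thm:old}
If $d=N-2P\ge k$, then $\omega_d(\cH)$ has a non-trivial Jordan cell with eigenvalue $0$, and $\omega_d(T_N(\lambda,\nu))$ is not diagonalizable for generic $\nu$.
\end{Theorem}

Three pieces of notation are needed for the general answer. First, write
$$d=k+k'+sP,\qquad 0\le k'<P.$$
Thus $s\ge0$ if $d\ge k$, and $s=-1$ otherwise. Let $\mathcal I$ be the set of triples $(j,\epsilon,\epsilon')\in\mathbb Z_{\ge0}\times\{0,1\}^2$ with $\epsilon\le k$, $\epsilon'\le k'$ and $r\ge0$, where
\begin{equation}\label{eq:rm}
r=n-jP-\epsilon(P-k)-\epsilon'(P-k'),\qquad m=\max(0,\,2j+s+\epsilon+\epsilon').
\end{equation}
Second, for fixed $N$ and $t$, define integers $p(n,\kappa)$, for $0\le n\le N/2$ and $\kappa^P=1$, by
\begin{equation}\label{eq:p}
\binom Nn=\sum_{(j,\epsilon,\epsilon')\in\mathcal I}\binom mj\,p(r,\kappa^{1-2\epsilon}).
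\end{equation}
This is a recursion, as the term $(0,0,0)$ is $p(n,\kappa)$ and all others have $r<n$. Third, let $w(m,j,\ell)$ be the number of walks $H_0=0,H_1,\dots,H_m$ on the non-negative integers, with steps $\pm1$, such that
$$H_m\ge|m-2j|\qquad\text{and}\qquad \max_iH_i=H_m+\ell-1.$$

\begin{Theorem}\label{thm:T}
Assume hypotheses \ref{hyp}. For all but finitely many values of $e^{2i\nu}$, and every $\ell\ge1$, the number of Jordan cells of $\omega_d(T_N(\lambda,\nu))$ of rank at least $\ell$ is
\begin{equation}\label{eq:count}
\sum_{(j,\epsilon,\epsilon')\in\mathcal I}p(r,\kappa^{1-2\epsilon})\,w(m,j,\ell).
\end{equation}
The largest rank is
\begin{equation}\label{eq:lmax}
\ell_{\max}=\begin{cases}1+\lfloor n/P\rfloor,& d\ge k,\\[2pt] \max\big(1,\lfloor (n+\max(k,k'))/P\rfloor\big),& d<k,\end{cases}
\end{equation}
and no element of $\omega_d(\cA)$ has a larger cell.
\end{Theorem}

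\begin{Theorem}\label{thm:H}
Assume hypotheses \ref{hyp}.
\begin{itemize}
\item[(a)] If $P=2$, the cells of $\omega_d(\cH)$ are counted by \eqref{eq:count}.
\item[(b)] If a triple of $\mathcal I$ has $r=0$, then for each $\ell$ the matrix $\omega_d(\cH)$ has at least $w(m,j,\ell)$ cells of rank at least $\ell$ with eigenvalue $0$. In particular, if $d=N-2jP\ge k$, its largest cell has rank exactly $j+1$.
\item[(c)] For each $P$ there is an $N_0$ such that, for $N\ge N_0$ and all $d$ and $k$, the largest cell of $\omega_d(\cH)$ has rank exactly $\ell_{\max}$.
\end{itemize}
\end{Theorem}

Theorem \ref{thm:old} is the case $n=P$. By \eqref{eq:count} and \eqref{eq:lmax}, the cell of $T_N$ found there is the only non-trivial one, and the condition $d\ge k$ is necessary.

For an example, take $P=2$, $k=0$ and $(N,d)=(8,0)$. The pairs $(m,j)$ are $(4,2)$, $(2,1)$ and $(0,0)$, with $p=1$, $24$ and $16$. The six walks of length $4$ give $w(4,2,\ell)=3,2,1$ for $\ell=1,2,3$. There are thus $1$, $25$ and $17$ cells of ranks $3$, $2$ and $1$. For $(N,d)=(12,0)$ there are $1$, $63$, $302$ and $127$ cells of ranks $4$, $3$, $2$ and $1$. The value $1+\lfloor (N-d)/4\rfloor$ reproduces all the ranks shown in figure 1 of \cite{MDSA}.

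%
\section{The algebra generated by the transfer matrices}\label{sec:cyclic}
%

{\it In this section $q$ and $v$ are arbitrary non-zero complex numbers.}

\medskip

Let $w_0$ be the link state whose $n$ arches are concentric around the edge between the sites $N$ and $1$. Let $\langle w_0|$ be the linear form that extracts its coefficient.

\begin{Proposition}\label{prop:cyclic}
The map $c\mapsto\langle w_0|c$ is an isomorphism of $\cA$-modules from $\omega_d(\cA)$ onto the dual of $\V$.
\end{Proposition}
\begin{Proof}
As $\cA$ is commutative, surjectivity implies injectivity. For $N=2$, the forms $\langle w_0|$ and $\langle w_0|\Omega$ span the dual. Let $N\ge3$.

We first show that $\langle w_0|\cA=\langle w_0|\eptl$. Let $M_l$ be the span of the forms $\langle w_0|e_{i_1}e_{i_2}\cdots$ with at most $l$ factors. On $\bigoplus_lM_l/M_{l-1}$, the words $e_i^2$ and $e_ie_{i\pm1}e_i$ act as zero, so the $e_i$ satisfy the relations of the affine nilCoxeter algebra. Also $\langle w_0|e_i=0$ for $i\ne N$. Hence $M_l/M_{l-1}$ is spanned by the forms $\langle w_0|e_\sigma$, where $\sigma$ runs over the affine permutations of length $l$ all of whose reduced words start with the letter $N$. For a partition $\mu$ of $l$ with parts smaller than $N$,
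$$\langle w_0|h_{\mu_1}h_{\mu_2}\cdots\equiv\sum_\sigma K_{\sigma\mu}\langle w_0|e_\sigma \mod M_{l-1},$$
where $K_{\sigma\mu}$ counts the factorizations of $\sigma$ into cyclically increasing elements of lengths $\mu_1,\mu_2,\dots$ Up to the reversal of words and the symmetry $i\mapsto-i$, this is the coefficient of the monomial symmetric function $m_\mu$ in an affine Schur function. The affine Schur functions form a basis of the span of the $m_\mu$ with $\mu_1<N$ \cite{Lam}. So $K$ is an invertible square matrix, and $M_l\subset\langle w_0|\cA$ by induction. The claim follows, since $\eptl$ is spanned by words in the $e_i$ followed by a power of $\Omega$.

The vectors annihilated by $\langle w_0|\eptl$ form a submodule. It remains to show that $w_0$ occurs in some vector of every non-zero submodule $S$. Cut the cylinder between the sites $N$ and $1$, and call free ends the defects and the ends of the arches that were cut. A link state $w$ is determined by the set $O(w)$ of left ends of its uncut arches. Among the link states that occur in vectors of $S$, choose $w$ such that the pair $\big(|O(w)|,\sum_{i\in O(w)}i\big)$ is lexicographically minimal.

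Suppose that $i\notin O(w)$ and $i+1\in O(w)$ for some $i\ge1$. Then $e_iw$ is a non-zero multiple of the link state $w'$ obtained by replacing $i+1$ with $i$ in $O(w)$. Let $w''\ne w$ be another link state sent by $e_i$ to a non-zero multiple of $w'$. The sites $i,i+1$ of $w''$ carry one of the following:
\begin{itemize}
\item two free ends, and then $|O(w'')|<|O(w')|$;
\item an arch joining them, and then $w''=w'$;
\item two left ends, two right ends, or a right end followed by a free end. Then $e_i$ moves one element of $O(w'')$ to the right.
\end{itemize}
In each case $w''$ is smaller than $w$, so it does not occur in $S$. Therefore $w'$ occurs in $e_iS$, which contradicts minimality. Hence $O(w)=\{1,\dots,|O(w)|\}$. The uncut arches of $w$ are then concentric, and the cut ones surround them. So $w$ is a translate of $w_0$.
\end{Proof}

\begin{Corollary}\label{cor:simple}
The Jordan form of $c\in\omega_d(\cA)$ is that of multiplication by $c$ on $\omega_d(\cA)$. A generalized joint eigenspace in $\V$ on which $\cA$ is diagonalizable has dimension one.
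\end{Corollary}

%
\section{The Bethe ansatz near the special twists}\label{sec:bethe}
%

{\it Throughout this section $t$ has order $P\ge2$, and $\kappa$ is a variable. We write $f_0=(x-1)^N$. The polynomial $f$ has degree $N$ and is so close to $f_0$ that $x$ and $tx$ are never both zeros of $f$.}

\medskip

Let $\cP_l$ be the space of polynomials of degree at most $l$. An element of degree $l-i$ is regarded as having $i$ zeros at infinity, and divisibility and coprimality are understood accordingly. Call $R\in\cP_l$ {\em periodic}, with multiplier $\chi_R$, if $R(tx)=\chi_RR(x)$. Its zeros then consist of $0$, $\infty$ and {\em strings} $\{x^P=a\}$, $a\neq0$. Call a polynomial {\em primitive} if it vanishes neither at $0$, nor at $\infty$, nor on a whole string. For instance, $f$ is primitive.

Let $\Spec(n,\kappa,f)$ be the multiset of joint eigenvalues $\Lambda(x)$ of $\mathsf T(x)$ on $\mathcal S_n$, where the $\xi_i$ are the zeros of $f$ and $\mathsf T$ is multiplied by the leading coefficient of $f$. It depends continuously on $\kappa$ and $f$. (The order of the $\xi_i$ is irrelevant by the proof of lemma \ref{lem:complete}.)

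\subsection{Baxter's equation and the Wronskian}

Baxter's equation with coefficients $(\mu_+,\mu_-)$ is
\begin{equation}\label{eq:TQ}
\Lambda(x)Q(x)=\mu_+f(x/t)Q(tx)+\mu_-f(x)Q(x/t).
\end{equation}
Removing a periodic factor $R$ from $Q$ changes the coefficients to $(\mu_+\chi_R,\mu_-/\chi_R)$ and preserves their product. Set
$$\Wr_\kappa(Q,\tilde Q)=\kappa\, Q(tx)\tilde Q(x)-Q(x)\tilde Q(tx).$$
Let $Q$ and $Q'$ be rational solutions of \eqref{eq:TQ}. Eliminating $\Lambda$ shows that
\begin{equation}\label{eq:abel}
\Wr_1(Q,Q')/f\ \text{ is multiplied by $\mu_-/\mu_+$ under $x\mapsto tx$.}
\end{equation}
If instead $Q'$ has coefficients $(\mu_-,\mu_+)$, then $\Wr_{\mu_+/\mu_-}(Q,Q')/f$ is invariant.

\begin{Lemma}\label{lem:unique}
Let $G,G'$ be monic and primitive, of degrees $r,r'\le N/2$. Suppose that they solve \eqref{eq:TQ} for the same $\Lambda$, with coefficients such that $\mu_+\mu_-=\mu'_+\mu'_-\ne0$. Then $r=r'$. If moreover $r<N/2$ or $\mu_-=\mu_-'$, then $G=G'$ and $\mu_\pm=\mu'_\pm$.
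\end{Lemma}
\begin{Proof}
At $x=0$ one finds $\mu_++\mu_-=\mu'_++\mu'_-$, so the two pairs agree up to order. In both cases the polynomial $W=\mu_+G(tx)G'(x)-\mu_+'G(x)G'(tx)$ is such that $W/f$ is multiplied by a constant under $x\mapsto tx$. The poles of $W/f$ would form strings, so $f$ divides $W$. If $W\neq0$, then $r=r'=N/2$ and $W(0)\ne0$, whence $\mu_\pm\ne\mu'_\pm$. If $W=0$, then $\mu_+=\mu_+'$ and $G'/G$ is invariant. Primitivity gives $G=G'$.
\end{Proof}

The next lemma is the Wronskian form of the completeness of the Bethe ansatz; compare \cite{TV,MTV}.

\begin{Lemma}\label{lem:complete}
Let $0\le n\le N$, $\kappa\neq0$ and $\kappa^P\ne1$. The elements of $\Spec(n,\kappa,f)$ are the polynomials
$$\Lambda=\kappa^2Q(tx)\tilde Q(x/t)-Q(x/t)\tilde Q(tx),\qquad (Q,\tilde Q)\in\cP_n\times\cP_{N-n},\quad \Wr_\kappa(Q,\tilde Q)=f.$$
Here $Q$ spans the solutions of \eqref{eq:TQ} in $\cP_n$ with coefficients $(\kappa,1)$, and $\tilde Q$ those in $\cP_{N-n}$ with coefficients $(1,\kappa)$. If $f=f_0$ and $|\kappa|=1$, all eigenvalues are simple.
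\end{Lemma}
\begin{Proof}
Substitution shows that $Q$ and $\tilde Q$ solve \eqref{eq:TQ}. They are primitive or, more precisely, any periodic factor of one of them would divide $f$. If $Q'\in\cP_n$ is another solution, then $\Wr_1(Q,Q')=0$ by \eqref{eq:abel}, because $\kappa^P\ne1$. The invariant function $Q'/Q$ has no pole since $Q$ is primitive, so it is constant. The same holds for $\tilde Q$.

For $\kappa^P\ne1$, the value $\kappa=0$ included, the lowest term of $\Wr_\kappa(Q,\tilde Q)$ is non-zero if $Q,\tilde Q\neq0$. So the bilinear map $\Wr_\kappa$ defines a morphism $\mathbb P^n\times\mathbb P^{N-n}\to\mathbb P^N$, which is finite of degree $\binom Nn$. Take generic $\xi_i$. At $\kappa=0$, the fibre over $f$ consists of $\binom Nn$ distinct points, with $Q=\prod_{l}(x-\xi_{i_l})$ and $i_1<\dots<i_n$. Their $\Lambda$ are distinct. The Bethe vector $\mathsf B(\xi_{i_1})\cdots\mathsf B(\xi_{i_n})|+\dots+\rangle$ is non-zero: as $\mathsf b_i$ vanishes at $x=\xi_i$, exactly one configuration contributes to its component with down spins at $i_1,\dots,i_n$. These properties persist for small $\kappa$. By the algebraic Bethe ansatz \cite{KBI}, equation \eqref{eq:TQ} makes the Bethe vectors eigenvectors of $\mathsf T$ with eigenvalues $\Lambda$.

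On an open set of $(\kappa,\xi)$, the characteristic polynomial of any linear combination of matrices $\mathsf T(x)$ is thus the corresponding product over the fibre. Both sides are holomorphic on the connected set $\kappa^P\neq1$ if points of the fibre are counted with multiplicity. So they agree everywhere.

Let finally $f=f_0$ and $|\kappa|=1$. For $n\le N/2$ the map $\tilde i_N^d$ is invertible, and simplicity follows from corollary \ref{cor:simple}. The case $n>N/2$ reduces to this one upon exchanging $Q$ and $\tilde Q$ and inverting $\kappa$.
\end{Proof}

By continuity, for every $\kappa\ne0$ and $\Lambda\in\Spec(n,\kappa,f)$, equation \eqref{eq:TQ} with coefficients $(\kappa,1)$ has a non-zero solution in $\cP_n$.

\subsection{Primitive solutions}

Fix $0\le r\le N/2$ and $\chi$ with $\chi^P=1$. Let $\cD=\{D\in\cP_{N-2r}\,|\,D(tx)=\chi D(x)\}$, a space which may be zero. For $D\in\cD$, $U\in\cP_{N-r}$ and a rational function $\cQ$, set
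$$\Phi_\phi(\cQ,D,U)=D(x)\cQ(x)\cQ(tx)+(1+\phi)\cQ(tx)U(x)-\chi^{-1}\cQ(x)U(tx).$$
If $D=R\tilde R$ with periodic factors, a direct computation gives
\begin{equation}\label{eq:master}
\Wr_\kappa\big(R\cQ,\ \tilde R\cQ+\phi\, U/R\big)=\chi_{\tilde R}\,\phi\,\Phi_\phi(\cQ,D,U),\qquad \kappa=(1+\phi)\chi_{\tilde R}/\chi_R .
\end{equation}
For $R=1$ and $\chi_{\tilde R}=\chi$, this also holds when $D=0$.

A {\em primitive solution} of type $(r,\chi)$ is a monic primitive $G\in\cP_r$ such that
\begin{equation}\label{eq:seed}
\Phi_0(G,D,U)=f_0
\end{equation}
for some $D\in\cD$ and $U\in\cP_{N-r}$. Dividing by $G(x)G(tx)$ and averaging shows that $D$ is determined by $G$:
\begin{equation}\label{eq:drinfeld}
D(x)=\frac1P\sum_{l=0}^{P-1}\chi^{-l}F(t^lx),\qquad F(x)=\frac{f_0(x)}{G(x)G(tx)}.
\end{equation}
The difference of two choices of $U$, divided by $G$, has multiplier $\chi$. It has no finite pole since $G$ is primitive. So $U$ is determined modulo $G\cD$. We fix a complement $\cC$ of $G\cD$ in $\cP_{N-r}$ and take $U\in\cC$. Let $\Lambda_G$ be defined by \eqref{eq:TQ} with $f=f_0$, $Q=G$ and coefficients $(\chi,1)$.

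\begin{Lemma}\label{lem:etale}
Let $G$ be a primitive solution of type $(r,\chi)$.
\begin{itemize}
\item[(a)] $\Lambda_G$ is a simple element of $\Spec(r,\chi,f_0)$.
\item[(b)] With $G$ kept monic, the kernel of the differential of $\Phi_0$ at $(G,D,U)$ is $0\times0\times G\cD$.
\end{itemize}
\end{Lemma}
\begin{Proof}
Let $(G',D',U',\phi)$ be close to $(G,D,U,0)$, with $G'$ monic and $U'\in\cC$. Put $f=\Phi_\phi(G',D',U')$ and $\kappa=\chi(1+\phi)$, and define $\Lambda'$ by \eqref{eq:TQ} with $Q=G'$ and coefficients $(\kappa,1)$. Lemma \ref{lem:complete} and \eqref{eq:master} with $R=1$ give $\Lambda'\in\Spec(r,\kappa,f)$ for $\phi\neq0$. By continuity this holds for $\phi=0$ too. In particular $\Lambda_G\in\Spec(r,\chi,f_0)$.

(a) Consider the generalized eigenspace of $\Lambda_G$ in the sector with $r$ arches and $\kappa=\chi$. Suppose that it meets the kernel of the intertwiner. By \eqref{eq:GL}, the same eigenvalue of $(x/q-q)^NT(u)$ then occurs in a sector with fewer than $r$ arches. By \eqref{eq:sixv}, it satisfies in both sectors an equation \eqref{eq:TQ} with $\mu_+\mu_-=q^N$. After periodic factors are removed, this contradicts lemma \ref{lem:unique}. So the generalized eigenspace embeds in $\mathcal S_r$, where $\cA$ is diagonalizable, and corollary \ref{cor:simple} applies.

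(b) By (a), the pair $(f,\phi)$ determines the eigenvalue $\Lambda'$ close to $\Lambda_G$. It then determines $G'$ by lemma \ref{lem:unique}. For $\phi\ne0$ it determines $D'G'+\phi U'$ by \eqref{eq:master}, and hence $D'$ and $U'$. For $\phi=0$ it determines them by the averaging argument above. The map $(G',D',U',\phi)\mapsto(f,\phi)$ is therefore an injective holomorphic map between manifolds of the same dimension $N+2$. Such a map has an invertible differential, and (b) follows.
\end{Proof}

\subsection{The branches of the spectrum}

Let $0\le n\le N$, $\kappa_0^P=1$ and $\kappa=\kappa_0(1+\phi)$. Let $\cO$ be the ring of convergent power series in $\phi$. For $|\kappa|=1$ and small $\phi\ne0$, the spectrum $\Spec(n,\kappa,f_0)$ is simple. Apply Rellich's theorem \cite{Kato} to the hermitian matrices of paragraph \ref{sec:transfer}, at a value of $u$ that separates the eigenvalues. It shows that the spectrum consists of $\binom Nn$ distinct elements of $\cO[x]$, which we call {\em branches}.

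By lemma \ref{lem:complete}, the polynomials $Q$ and $\tilde Q$ of a branch span kernels of matrices over $\cO$. So they can be chosen in $\cO[x]$, with non-zero values $Q_0,\tilde Q_0$ at $\phi=0$. Then $\Wr_\kappa(Q,\tilde Q)=\gamma f_0$ for some $\gamma\in\cO$.

A {\em splitting} of a primitive solution is a factorization $D=R\tilde R$ of a non-zero $D$ into coprime periodic factors, taken up to $(R,\tilde R)\mapsto(cR,\tilde R/c)$.

\begin{Lemma}\label{lem:branches}
If $\gamma(0)\ne0$, then $Q_0$ and $\tilde Q_0$ are primitive. The branches with $\gamma(0)=0$ correspond bijectively to the primitive solutions, of any type $(r,\chi)$, equipped with a splitting such that
$$R\in\cP_{n-r}\qquad\text{and}\qquad\kappa_0=\chi\chi_R^{-2}.$$
The correspondence is $(Q_0,\tilde Q_0)=(GR,G\tilde R)$, and the branch passes through $\chi_R^{-1}\Lambda_G$.
\end{Lemma}
\begin{Proof}
The first claim holds because $f_0$ is primitive. Summing the Wronskian relation over a string gives
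$$(1-\kappa^{-P})\frac{\tilde Q(x)}{Q(x)}=\gamma\sum_{l=0}^{P-1}\frac{\kappa^{-l-1}f_0(t^lx)}{Q(t^lx)Q(t^{l+1}x)},$$
so $\gamma$ vanishes at most to first order. Let $\gamma(0)=0$. Then $\tilde Q_0/Q_0$ has multiplier $\kappa_0$. Hence $Q_0=GR$ and $\tilde Q_0=G\tilde R$, where $G$ is their greatest common divisor and $R,\tilde R$ are coprime and periodic. A periodic factor of $G$ would divide each term of the derivative of $\Wr_\kappa(Q,\tilde Q)$ at $\phi=0$, which is $\gamma'(0)f_0$. So $G$ is primitive. Normalize $G$ to be monic, and $\tilde Q$ so that $\gamma=\chi_{\tilde R}\phi$. Equation \eqref{eq:master}, with $\cQ=Q/R$ and $U=(R\tilde Q-\tilde RQ)/\phi$, then gives \eqref{eq:seed} at $\phi=0$.

Conversely, fix $G$ and a splitting. By coprimality, the map $(V,\tilde V)\mapsto R\tilde V-\tilde RV$ from $\cP_n\times\cP_{N-n}$ to $\cP_{N-r}$ is onto. Choose a subspace $\mathcal N$ that it maps isomorphically onto $\cC$. Let $G'$ be monic, and let $R',\tilde R'$ be periodic with the multipliers of $R,\tilde R$. Again by coprimality, the differential of $(R',\tilde R')\mapsto R'\tilde R'\in\cD$ is onto, with kernel $\C(R,-\tilde R)$.

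The pairs $(G'R'+V,\,G'\tilde R'+\tilde V)$ with $(V,\tilde V)\in\mathcal N$ therefore depend on $N+2$ parameters. These are local coordinates near $(GR,G\tilde R)$. Indeed, a null vector of the differential satisfies $G(R\,\delta\tilde R-\tilde R\,\delta R)+R\,\delta\tilde V-\tilde R\,\delta V=0$. This forces $\delta V=\delta\tilde V=0$ and $(\delta R,\delta\tilde R)=c(R,\tilde R)$. Then $\delta G=-cG$, and $c=0$ as $G'$ is monic.

A branch with the prescribed limit can thus be written $(Q,\tilde Q)=(G'R'+\phi V,\,G'\tilde R'+\phi\tilde V)$ with holomorphic parameters. We fix the freedom $(cQ,\tilde Q/c)$ by keeping $Q(x_0)$ constant at a generic point $x_0$. By \eqref{eq:master}, the Wronskian relation becomes the holomorphic equation in $\cP_N$
$$\Phi_\phi(G'+\phi V/R',\ R'\tilde R',\ R'\tilde V-\tilde R'V)=f_0 .$$
At $\phi=0$ it holds for exactly one initial value $(V,\tilde V)\in\mathcal N$. There are $N+2$ equations in as many unknowns. By lemma \ref{lem:etale}(b), a null vector of their differential has $\delta G=0$ and $\delta(R\tilde R)=0$. The normalization then gives $\delta R=\delta\tilde R=0$. Finally $R\,\delta\tilde V-\tilde R\,\delta V\in G\cD\cap\cC=0$. The implicit function theorem yields exactly one branch.
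\end{Proof}

The next statement shows that $D$ is as generic as its multiplier allows.

\begin{Proposition}\label{prop:generic}
Let $G$ be a primitive solution of type $(r,\chi)$, with $\cD\ne0$. Write $\chi=t^{k_0}$ and $N-2r=k_0+k_0'+mP$, with $0\le k_0,k_0'<P$. Then
$$D=c\,x^{k_0}\prod_{i=1}^m(x^P-a_i),$$
where $c\ne0$ and the $a_i$ are distinct and non-zero.
\end{Proposition}
\begin{Proof}
Let $\#(D;l,\psi)$ be the number of splittings with $R\in\cP_l$ and $\chi_R=\psi$. We claim that
\begin{equation}\label{eq:semi}
\#(D;l,\psi)\ge\#(D';l,\psi)\qquad\text{for generic $D'\in\cD$ and $0<l<N-2r$.}
\end{equation}
Take $D'$ close to $D$ and $f=\Phi_0(G,D',U)$. Lemma \ref{lem:etale}(b) remains true at $(G,D',U)$, so the construction of branches above applies to $f$. It gives $\#(D';l,\psi)$ elements of $\Spec(r+l,\chi\psi^{-2}(1+\phi),f)$. They are distinct for small $\phi\neq0$, since $\Lambda$ determines $Q$. They have a common limit at $\phi=0$, which tends to $\psi^{-1}\Lambda_G$ as $D'\to D$. By continuity of the spectrum, at least $\#(D';l,\psi)$ branches for $f_0$ pass through $\psi^{-1}\Lambda_G$. Now $r<\min(r+l,N-r-l)$. Lemma \ref{lem:unique} thus excludes $\gamma(0)\ne0$ for these branches, and shows that each comes from $(G,\chi)$ with $\chi_R=\psi$. Lemma \ref{lem:branches} gives \eqref{eq:semi}.

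The constant and leading terms of \eqref{eq:seed} show that $D(0)\ne0$ if $k_0=0$, and that $D$ has no zero at infinity if $k_0'=0$. If both $k_0$ and $k_0'$ are positive, \eqref{eq:semi} with $(l,\psi)=(k_0,\chi)$ shows that $D\ne0$. This settles the cases $m=0$ and $N-2r=P$.

In the other cases, \eqref{eq:semi} with $(l,\psi)=(P,1)$ provides at least $m$ splittings whose $R$ is a linear combination of $1$ and $x^P$. If such an $R$ vanished at $0$, coprimality would force $D$ to vanish there to order exactly $P$. Then $k_0=0$ and $D(0)=0$, which was excluded. The same argument applies at infinity. So $D$ has $m$ distinct factors $x^P-a_i$ with $a_i\neq0$.
\end{Proof}

\begin{Corollary}\label{cor:multiplets}
Assume hypotheses \ref{hyp}. The joint eigenvalues of $\cA$ on $\V$ correspond bijectively to the pairs formed by a triple $(j,\epsilon,\epsilon')\in\mathcal I$ and a primitive solution of type $(r,\kappa^{1-2\epsilon})$. The branches through such an eigenvalue are labeled by the subsets $A\subset\{1,\dots,m\}$ with $j$ elements. There are $p(r,\chi)$ primitive solutions of type $(r,\chi)$.
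\end{Corollary}
\begin{Proof}
In a splitting, $R$ receives a set $A$ of $j$ strings, all or none of the $k_0$ zeros at $0$, and all or none of the $k_0'$ zeros at infinity. Set $\epsilon=1$ if $R$ vanishes at $0$ and $\epsilon'=1$ if it vanishes at infinity, and set them to $0$ otherwise. The conditions of lemma \ref{lem:branches} read $n=r+jP+\epsilon k_0+\epsilon'k_0'$ and $k\equiv(1-2\epsilon)k_0 \bmod P$. They are equivalent to
$$k_0=k+\epsilon(P-2k),\qquad k_0'=k'+\epsilon'(P-2k'),\qquad m=2j+s+\epsilon+\epsilon',$$
with $r$ as in \eqref{eq:rm}. This accounts for all of $\mathcal I$, except for $(0,0,0)$ when $s=-1$.

For a branch with $\gamma(0)\ne0$, the monic $Q_0$ is a primitive solution of type $(n,\kappa)$ with $D=0$. By proposition \ref{prop:generic} this forces $\cD=0$, that is, $s=-1$. Conversely, each primitive solution of this type gives a simple eigenvalue by lemma \ref{lem:etale}(a). This is the missing triple. Distinct pairs give distinct eigenvalues by lemma \ref{lem:unique}. Counting the branches shows that the numbers of primitive solutions satisfy \eqref{eq:p}.
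\end{Proof}

%
\section[The Jordan structures of $\omega_d(T_N)$ and $\omega_d(\cH)$]{The Jordan structures of $\boldsymbol{\omega_d(T_N)}$ and $\boldsymbol{\omega_d(\cH)}$}\label{sec:jordan}
%

{\it Hypotheses \ref{hyp} are assumed in this section and in the appendices. We write $j^*=\min(j,m-j)$.}

\subsection{The local algebras}\label{sec:local}

Let $\cB_{m,j}$ be the quotient of $\C[y_1,\dots,y_m]$ by the $y_i^2$, by $\sum_iy_i$ and by all monomials of degree $j^*+1$. This is the ring attached by Garsia and Procesi \cite{GP} to a partition with two rows. Identify $\C[y]/(y_i^2)$ with $(\C^2)^{\otimes m}$, so that $\sum_iy_i$ is the raising operator of $sl_2$. The degree $l\le j^*$ of $\cB_{m,j}$ then has dimension $\binom ml-\binom m{l-1}$, and $\dim\cB_{m,j}=\binom mj$.

\begin{Proposition}\label{prop:local}
The algebra $\omega_d(\cA)$ is a product of algebras $\cB_{m,j}$, one for each joint eigenvalue in corollary \ref{cor:multiplets}. In each factor, $T(u)$ is a scalar multiple of
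\begin{equation}\label{eq:expansion}
\Lambda_G(x)+\sum_{i=1}^mc_i(x)y_i+\text{terms of higher degree},
\end{equation}
where the $c_i$ are linearly independent polynomials.
\end{Proposition}
\begin{Proof}
Replace $v$ by $v(1+\phi)^{1/2N}$, and let $\cA_\cO$ be the $\cO$-algebra generated by the matrices $\omega_d(T(u))$. By proposition \ref{prop:cyclic} and Nakayama's lemma, $c\mapsto\langle w_0|c$ maps $\cA_\cO$ onto the dual of $\V\otimes\cO$. It is injective by commutativity. So $\cA_\cO$ is free of rank $\binom Nn$, and $\cA_\cO/\phi\cA_\cO=\omega_d(\cA)$. The branches embed $\cA_\cO$ in a product of copies of $\cO$. Since $\cO$ is henselian, $\cA_\cO$ is a product of local algebras, one for each eigenvalue at $\phi=0$. Each factor is generated by the values of the branches through that eigenvalue. Fix one with $m\ge1$, the others being equal to $\cO$.

{\em A common formula for the branches.} Let $(G',D',U')$ be close to $(G,D,U)$, with $G'$ monic and $U'\in\cC$. By proposition \ref{prop:generic}, the partial fraction decomposition
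$$U'/D'=\cU_0+\cU_1+\dots+\cU_m+\cU_\infty$$
is holomorphic in these parameters. Here $\cU_0$ is the polar part at $0$, $\cU_i$ is the polar part on the string close to $x^P=a_i$, and $\cU_\infty$ is a polynomial. For independent variables $\phi,y_1,\dots,y_m$, set
$$\cQ=G'-\epsilon\phi\,\cU_0-\epsilon'\phi\,\cU_\infty-\sum_{i=1}^my_i\,\cU_i .$$
Impose $\Phi_\phi(\cQ,D',U')=f_0$ at $N+1$ fixed points where $D\neq0$. By lemma \ref{lem:etale}(b), this determines $(G',D',U')$ as a holomorphic function of $(\phi,y)$ near $0$. Define
\begin{equation}\label{eq:L}
L(x;\phi,y)=\frac{\chi(1+\phi)f_0(x/t)\cQ(tx)+f_0(x)\cQ(x/t)}{\cQ(x)} .
\end{equation}
For all but finitely many $x$, this is holomorphic near $(\phi,y)=0$.

Given a subset $A$, put $y_i=\phi$ for $i\in A$ and $y_i=0$ otherwise. Let $D'=R\tilde R$ be the factorization prescribed by $(A,\epsilon,\epsilon')$. Each polar part occurs in exactly one of $\cQ$ and $\cQ+\phi U'/D'$, and $R$ or $\tilde R$ cancels it. So $R\cQ\in\cP_n$ and $\tilde R(\cQ+\phi U'/D')\in\cP_{N-n}$. By \eqref{eq:master}, $\Phi_\phi(\cQ,D',U')$ then lies in $\cP_N$, and it equals $f_0$ identically. The branch labeled by $A$ is therefore this specialization of $\chi_R^{-1}L$. The constant $\chi_R$ does not depend on $A$.

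{\em Independence of the derivatives.} Let $c_i=\partial L/\partial y_i$ at $(\phi,y)=0$. The preceding specialization works for subsets of any size, and comparing $A=\{i\}$ with $A=\emptyset$ shows that $c_i$ is a polynomial. Suppose that $\sum_ib_ic_i=0$. Then
$$\dot\cQ=\sum_ib_i\,\partial\cQ/\partial y_i=\text{(polynomial)}-\sum_ib_i\,\cU_i$$
solves the same equation \eqref{eq:TQ} as $G$. By \eqref{eq:abel}, $\varrho=\Wr_1(G,\dot\cQ)/f_0$ has multiplier $\chi^{-1}$. With $g=\dot\cQ/G$ one has $g(x)-g(tx)=\varrho F$. Summing over a string and using \eqref{eq:drinfeld} gives $\varrho D=0$, so $\varrho=0$. If $b_i\ne0$, equation \eqref{eq:seed} can thus be written
$$f_0/D=G(x)G(tx)+\Wr_1\big(G,\ U/D+\dot\cQ/b_i\big).$$
The right side has no pole on the string $x^P=a_i$. The left side has one, since $f_0$ is primitive. Hence all $b_i$ vanish.

{\em Identification of the factor.} Regard $y_i$ as the function of $A$ equal to $\phi$ if $i\in A$ and to $0$ otherwise, where $|A|=j$. Let $\cR$ be the $\cO$-algebra generated by these functions. It is free of rank $\binom mj$. One has $y_i^2=\phi y_i$ and $\sum_iy_i=j\phi$. Products of $j+1$ distinct $y_i$ vanish, and so do products of $m-j+1$ distinct $\phi-y_i$. So $\cR/\phi\cR$ is a quotient of $\cB_{m,j}$, and the two are equal by dimension.

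Division by the $y_i^2-\phi y_i$ shows that every $L(x;\phi,y)$ lies in $\cR$. Its class modulo $\phi$ is \eqref{eq:expansion}. As $x$ varies, the linear parts of these classes span the degree one of $\cB_{m,j}$, so the classes generate $\cB_{m,j}$. By Nakayama's lemma, the factor of $\cA_\cO$ is $\cR$.
\end{Proof}

\subsection{The cells of the transfer matrix}

We use the following form of the Verlinde formula for $sl_2$ \cite{TUY,FSV,FJKLM}. Let $c_1,\dots,c_m$ be distinct, let $H=m-2l\geq0$, and let $K\ge\max(1,H)$ be an integer. Then the degree $l$ of
\begin{equation}\label{eq:blocks}
\C[y]\Big/\Big(y_1^2,\dots,y_m^2,\ \sum_iy_i,\ \big(\sum_ic_iy_i\big)^{K-H+1}\Big)
\end{equation}
is the space of conformal coinvariants of level $K$, with spins $\frac12$ at the points $c_i$ and spin $H/2$ at infinity. Its dimension is the number of walks with $m$ steps $\pm1$ from $0$ to $H$ that stay in $[0,K]$.

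The count also holds for $K=H=0$ and $m>0$, where it gives zero. Indeed, a dual vector is then $sl_2$-invariant and annihilated by $\sum_ic_iy_i$. It is thus annihilated by the whole current algebra, which acts irreducibly because the $c_i$ are distinct.

\begin{Lemma}\label{lem:type}
Let $g=\sum_ic_iy_i+\text{(terms of higher degree)}$ act on $\cB_{m,j}$ by multiplication.
\begin{itemize}
\item[(a)] If the $c_i$ are distinct, $g$ has exactly $w(m,j,\ell)$ Jordan cells of rank at least $\ell$.
\item[(b)] No cell has rank larger than $j^*+1$. This rank is reached if no value is taken by more than $m/2$ of the $c_i$.
\end{itemize}
\end{Lemma}
\begin{Proof}
(a) Write $g=\sum_ic_iy_i+\sum_{|S|\ge2}g_Sy_S$ with $y_S=\prod_{i\in S}y_i$. As the $c_i$ are distinct, there are numbers $b_{i,S}$ with $\sum_{i\in S}b_{i,S}=0$ and $\sum_{i\in S}c_ib_{i,S}=g_S$. The substitution $y_i\mapsto y_i+\sum_{S\ni i}b_{i,S}y_S$ is an automorphism of $\cB_{m,j}$ that sends $\sum_ic_iy_i$ to $g$. So $g$ may be assumed linear. Apply \eqref{eq:blocks} with $K=H+\ell-1$ in each degree $l\le j^*$. It shows that $\dim\mathrm{coker}\,g^\ell$ is the number of non-negative walks with $H_m\ge|m-2j|$ and $\max_iH_i\le H_m+\ell-1$. The number of cells of rank at least $\ell$ is $\dim\mathrm{coker}\,g^\ell-\dim\mathrm{coker}\,g^{\ell-1}$.

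(b) Clearly $g^{j^*+1}=0$. Under the hypothesis there are $j^*$ disjoint pairs $(i_l,i_l')$ with $c_{i_l}\ne c_{i_l'}$. Send $y_{i_l}$ to $z_l$, $y_{i'_l}$ to $-z_l$ and the other $y_i$ to $0$. This defines a homomorphism to $\C[z_1,\dots,z_{j^*}]/(z_l^2)$, which maps $g^{j^*}$ to $j^*!\prod_l(c_{i_l}-c_{i'_l})z_l\ne0$.
\end{Proof}

\begin{Proof}[Proof of theorem \ref{thm:T}]
In each factor of proposition \ref{prop:local}, the numbers $c_i(x)$ are distinct for all but finitely many $x=e^{2i\nu}$. Formula \eqref{eq:count} then follows from lemma \ref{lem:type}(a) and corollaries \ref{cor:simple} and \ref{cor:multiplets}.

By lemma \ref{lem:type}(b), the largest rank is the maximum of $j^*+1$ over the triples with $p\neq0$, and it bounds the cells of every element of $\omega_d(\cA)$. One has $j^*=j$, except that $j^*=\max(0,j-1)$ when $s=-1$ and $\epsilon=\epsilon'=0$. The maximum of $j^*+1$ over all of $\mathcal I$ is therefore \eqref{eq:lmax}.

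It remains to check that $p\ne0$ for a maximizing triple with $j^*\ge1$. Such a triple has $r<P$, since otherwise $j$ could be increased. It also has $m\ge2$, so $N\ge2r+2P>4r$. If $r=0$, then $p=1$. Otherwise the recursion \eqref{eq:p} for $p(r,\chi)$ has at most three other terms, each at most $\binom N{r-1}$. Hence $p(r,\chi)\ge\binom Nr-3\binom N{r-1}>0$.
\end{Proof}

\subsection{The cells of the Hamiltonian}\label{sec:ham}

To apply lemma \ref{lem:type} to $\cH$, we need its linear part in $\cB_{m,j}$. We may assume $m\ge2$, and so $N\ge4$. By \eqref{eq:sixv}, the value of $\cH$ on a branch is
\begin{equation}\label{eq:energy}
(q^{-1}-q)\,\partial_x\log\frac{\Lambda(x)}{f_0(x/t)}\Big|_{x=1}.
\end{equation}
Let $\pi_i(x)$ be the derivative of $\log(\cQ(tx)/\cQ(x))$ with respect to $y_i$, at $(\phi,y)=0$. Suppose that the zeros $x_l$ of $G$ are simple and lie neither on the string $x^P=1$ nor on $x^P=a_i$. Let $\dot x_l$ be the derivative, with respect to $y_i$, of the zero of $\cQ$ close to $x_l$.

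The function $G^{-1}\partial\cQ/\partial y_i$ vanishes at infinity and has residue $-\dot x_l$ at $x_l$. On the string $x^P=a_i$ it has the polar part of $-g$, where $g=U/(DG)$. Equation \eqref{eq:seed} says that $g(x)-g(tx)=F/D-1$. With $\theta=x\partial_x$, it follows that
\begin{equation}\label{eq:pi}
\pi_i(x)=\Pi_i(x)+\sum_{l=1}^r\dot x_l\Big(\frac1{x-x_l}-\frac1{tx-x_l}\Big),\qquad
\Pi_i(x)=\sum_{\zeta^P=a_i}\frac{F(\zeta)}{\theta D(\zeta)}\,\frac{\zeta}{x-\zeta}.
\end{equation}
This is regular at $x=1$, even if $a_i=1$, because $F(1)=0$. To first order in $y$, the second term of \eqref{eq:L} vanishes at $x=1$ to order at least $N-1$. It does not contribute to \eqref{eq:energy}. Hence
\begin{equation}\label{eq:coef}
\text{the coefficient of $y_i$ in $\cH$ is $(q^{-1}-q)\,\pi_i'(1)$.}
\end{equation}

\begin{Proof}[Proof of theorem \ref{thm:H}]
(a) For $t=-1$, equation \eqref{eq:TQ} reads $\Lambda Q=(\kappa f_0(-x)+f_0(x))\,Q(-x)$. For $\phi\ne0$ the polynomial $Q$ is primitive, and thus coprime to $Q(-x)$. For each of its zeros $x_l$, the number $z_l=(1-x_l)/(1+x_l)$ therefore satisfies $z_l^N=-\kappa$. The value \eqref{eq:energy} is $\frac12(q^{-1}-q)\sum_l(z_l-z_l^{-1})$. Its derivative at $\phi=0$ is $\frac1{2N}(q^{-1}-q)\sum_l(z_l+z_l^{-1})$. On the branch $A$ this equals
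$$\text{constant}+\frac2N(q^{-1}-q)\sum_{i\in A}\frac{1+a_i}{1-a_i}.$$
When $j^*\geq1$, the terms of this sum are the coefficients of the $y_i$ in $\cH$, up to a common shift. They are distinct, so lemma \ref{lem:type}(a) applies in every factor.

(b) For $r=0$ one has $G=1$, and \eqref{eq:energy} vanishes at $\phi=0$. The $\pi_i'(1)$ are distinct by proposition \ref{prop:vacuum}, so lemma \ref{lem:type}(a) applies. If $d=N-2jP\ge k$, the triple $(j,0,0)$ has $r=0$ and $j^*+1=j+1=\ell_{\max}$.

(c) We may assume $\ell_{\max}\geq2$. A maximizing triple then has $r<P$. For given $P$ there are finitely many choices of $t$, $r$ and $\chi$. For large $N$, proposition \ref{prop:large} provides in each case a primitive solution to which lemma \ref{lem:type}(b) applies.
\end{Proof}

%
\section{Concluding remarks}
%

For $q$ and $v$ on the unit circle, the Jordan cells of the transfer matrix within a sector are now known. By proposition \ref{prop:cyclic}, a degeneracy of the joint spectrum always produces Jordan cells in the link representation. By corollary \ref{cor:multiplets}, the only degeneracies are the binomial ones carried by strings. In a sector with fixed $d$, the largest rank grows like $N/2P$, both for $T_N$ and for $\cH$.

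One question on the Hamiltonian remains. For $P\ge3$ we have not proved that its coefficients are distinct for every primitive solution. If they are, \eqref{eq:count} holds for $\cH$ without restriction. The threshold $N_0$ in theorem \ref{thm:H}(c), which we did not make explicit, would then be unnecessary.

Two other problems are outside the scope of this paper. Away from the unit circle, proposition \ref{prop:cyclic} still shows that $\omega_d(\cA)$ is diagonalizable if and only if its joint spectrum is simple, but hermiticity no longer controls the coincidences. We have also not determined which of the cells belong to the low-lying levels that survive in the scaling limit.

\bigskip

\noindent{\LARGE\bfseries Appendices}

\appendix

\section[The primitive solution $G=1$]{The primitive solution $\boldsymbol{G=1}$}

\begin{Proposition}\label{prop:vacuum}
For $G=1$, any $\chi=t^{k_0}$ and $m\ge2$, the numbers $\pi_1'(1),\dots,\pi_m'(1)$ are distinct.
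\end{Proposition}
\begin{Proof}
Let $[g]$ denote the sum of the terms of $g$ whose exponent is congruent to $k_0$ modulo $P$. Then $D=[f_0]$. By \eqref{eq:pi}, $\pi_i'(1)$ is the value of $-P\,[x(x-1)^{N-2}]/\theta D$ on the string $x^P=a_i$. Change $x$ into $-x$ and drop a common sign. With $u_a=[x^a(1+x)^{N-2}]$, we then have
$$D=[(1+x)^N]=u_0+2u_1+u_2,\qquad \theta D=N(u_1+u_2),\qquad \theta(N-\theta)D=N(N-1)u_1,$$
and we must show that $u_1/\theta D$ takes distinct values on the $m$ strings $x^P=b_i$ of $D$.

The $b_i$ are negative. Indeed, a polynomial with non-negative coefficients has only real zeros if and only if its Toeplitz matrix is totally non-negative \cite{ASW}. The Toeplitz matrix of the sequence $\binom N{k_0+lP}$ is a submatrix of that of $(1+x)^N$.

Let $\Delta=u_1^2-u_0u_2$. The three identities above give $N^2\Delta=(\theta D)^2-D\,\theta^2D+Nu_1D$. On a string of $D$ it follows that $\Delta\ne0$ and
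\begin{equation}\label{eq:logder}
\frac{\theta^2D}{\theta D}=N-N(N-1)\frac{u_1}{\theta D},\qquad
\frac{\theta\Delta}{\Delta}=\frac{\theta^2D+Nu_1}{\theta D}=N-N(N-2)\frac{u_1}{\theta D}.
\end{equation}
It is therefore enough to show that $\theta\Delta/\Delta$ is a strictly increasing function of $-x^P>0$.

We claim that $x^{-2k_0}\Delta$ has non-negative coefficients as a Laurent polynomial in $-x^P$. Replace the exponent $N-2$ in $u_a$ by $M$, and set $\Delta^M_{a,b}=u_{a+1}u_b-u_au_{b+1}$ for $a\le b\le a+P$. This vanishes for $b=a$ and for $b=a+P$. In the other cases,
$$\Delta^{M+1}_{a,b}=\Delta^M_{a,b}+\Delta^M_{a+1,b}+\Delta^M_{a,b+1}+\Delta^M_{a+1,b+1}.$$
For $M=0$ and $a<b<a+P$, the term $u_{a+1}u_b$ is non-zero only if $b=a+1$, and it is then $x^{2k_0}$ times an even power of $x^P$. The term $u_au_{b+1}$ is non-zero only if $b+1=a+P$, and the power is then odd. The claim follows by induction, since $\Delta=\Delta^{N-2}_{0,1}$.

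The logarithmic derivative of a sum of exponentials with positive coefficients is strictly increasing, unless there is only one term. Suppose that $\Delta$ is a monomial. By \eqref{eq:logder}, the numbers
$$\frac{\theta^2D}{\theta D}\Big|_{x^P=b_i}=2k_0+P+2P\sum_{l\ne i}\frac{b_i}{b_i-b_l}$$
are then all equal. But the sum is positive when $|b_i|$ is largest and negative when it is smallest.
\end{Proof}

\section[Primitive solutions for large $N$]{Primitive solutions for large $\boldsymbol N$}

\begin{Proposition}\label{prop:large}
Fix $t$, $r$ and $\chi$. For $N$ large enough there is a primitive solution of type $(r,\chi)$ for which no value is taken by more than $m/2$ of the coefficients of the $y_i$ in $\cH$.
\end{Proposition}
\begin{Proof}
{\em The solution.} Let $G=\prod_{l=1}^r(x-x_l)$ and $e^{\psi(x)}=(x-1)/(x/t-1)$. The Bethe equations are
\begin{equation}\label{eq:bethe}
e^{N\psi(x_l)}=-\chi\,G(tx_l)/G(x_l/t),\qquad 1\le l\le r.
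\end{equation}
At $x_l^*=(l+1)q$, the function $\psi$ is imaginary and has a non-zero derivative. Near these points the right sides have holomorphic logarithms $S_l$, independent of $N$. Choose integers $I_l$ with $2\pi iI_l/N\to\psi(x_l^*)$. By contraction, the system $\psi(x_l)=(2\pi iI_l+S_l)/N$ has, for large $N$, a solution with $x_l\to x_l^*$. The $x_l$ have distinct moduli, so $G$ is primitive.

Let $g$ be the sum of the polar parts of $F$ at the $x_l$. By \eqref{eq:bethe}, $F(x)-g(x)+\chi^{-1}g(tx)$ has no pole at the $x_l/t$ either, so it lies in $\cP_{N-2r}$. Every element of this space has the form $D(x)+g_1(x)-\chi^{-1}g_1(tx)$ with $D\in\cD$ and $g_1\in\cP_{N-2r}$. Thus \eqref{eq:seed} holds with $U=G(g+g_1)$.

{\em The strings.} Put $x_\pm=-e^{\sigma\pm i\pi/P}$ and $e^{i\vartheta(\sigma)}=(x_+-1)/(x_--1)$. On the real line, $\vartheta$ increases from $0$ to $2\pi/P$, and
$$\vartheta'=\frac{\sin(\pi/P)}{\cosh\sigma+\cos(\pi/P)},\qquad
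\Big(\frac{\vartheta''}{\vartheta'}\Big)'=-\frac{1+\cos(\pi/P)\cosh\sigma}{(\cosh\sigma+\cos(\pi/P))^2}<0.$$
Choose a finite union $J$ of disjoint compact intervals that avoids $\log1,\dots,\log(r+1)$ and such that $\vartheta(J)$ has length at least $\frac34\cdot\frac{2\pi}P$. All estimates below are uniform on a small complex neighbourhood of $J$.

The points $x_\pm$ lie on one string, and its other points are strictly closer to $1$. Those other points contribute to \eqref{eq:drinfeld} terms that are exponentially small relative to $F(x_\pm)$. So $D(x_+)=0$ takes the form $e^{iN\vartheta(\sigma)}=C_N(\sigma)$, where the holomorphic functions $C_N$ converge to a function without zeros. By contraction again, each integer $I$ with $2\pi I/N\in\vartheta(J)$ gives a solution
$$\sigma_I=\vartheta^{-1}(2\pi I/N)+O(N^{-1}),$$
and distinct integers give distinct strings. Since $m=N/P+O(1)$, at most $m/4+O(1)$ strings are not obtained in this way.

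{\em The coefficients.} Let $x^P=a_i$ be the string of $\sigma_I$. It stays away from $1$ and from the orbits of the $x_l$. On it $\theta F/F=Nx/(x-1)+O(1)$, and the two dominant terms of \eqref{eq:drinfeld} cancel up to an exponentially small error. Hence
$$\frac{F(x_\pm)}{\theta D(x_\pm)}=\pm\frac{P}{iN\vartheta'(\sigma_I)}+O(N^{-2}),$$
while $F/\theta D$ is exponentially small at the other points of the string. Therefore $\Pi_i(x_l)$ and $\Pi_i(x_l/t)$ are $O(N^{-1})$, and $\Pi_i'(1)=P\vartheta''(\sigma_I)/(N\vartheta'(\sigma_I))+O(N^{-2})$.

The numerator of \eqref{eq:L} vanishes at the zero of $\cQ$ close to $x_l$, both for $A=\emptyset$ and for $A=\{i\}$. The derivative of this condition with respect to $y_i$ thus vanishes at the origin. With \eqref{eq:pi}, its logarithmic form reads
$$N\psi'(x_l)\,\dot x_l=\Pi_i(x_l)+\Pi_i(x_l/t)+O\big(\max_{l'}|\dot x_{l'}|\big).$$
So $\dot x_l=O(N^{-2})$, and
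$$N\pi_i'(1)=P\,\frac{\vartheta''}{\vartheta'}\big(\vartheta^{-1}(2\pi I/N)\big)+O(N^{-1}).$$
The derivative of $\vartheta''/\vartheta'$ is bounded away from zero on the convex hull of $J$. Two of these coefficients can thus coincide only if their integers $I$ differ by $O(1)$. By \eqref{eq:coef}, a given value is taken at most $m/4+O(1)$ times, which is less than $m/2$ for large $N$.
\end{Proof}

\end{document}
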